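\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\P{\mathbb P}
\def\E{\mathbb E}
\def\H{\mathbb H}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cL{\mathcal L}
\def\eps{\epsilon}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\CLE}{CLE}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}

\title[The Potts model in the plane]{The Potts model in the plane: Domain walls and multicolor arm exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
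We compute the exponent for any prescribed cyclic sequence of two or more spin clusters to cross a large annulus in the critical three-state Potts model on $\Z^2$. This proves, for three states, the formula for thin and thick domain walls conjectured by Dubail, Jacobsen and Saleur in 2010. The result is a special case of a formula for critical FK percolation with any cluster weight $q\in[1,4)$, colored with any number of colors in any proportions: each arm carries an explicit charge, and the exponent is a quadratic function of the total charge. Our only input on the scaling limit is the recently established convergence of the whole-plane FK loops.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Spin clusters and domain walls}

A picture of the critical Potts model shows \emph{spin clusters}, the connected sets on which the spin is constant. For two states, their boundaries are the Ising loops. For three states, the walls between spin clusters branch, and the usual loop methods no longer apply. Dubail, Jacobsen and Saleur \cite{DJS1} distinguished two kinds of walls. A \emph{thin} wall separates clusters with different spins, which can touch. A \emph{thick} wall separates distinct clusters with the same spin, which cannot. On the basis of transfer matrix numerics, they conjectured that $\ell_1$ thin and $\ell_2$ thick walls have the bulk exponent $2h_{\ell_1-\ell_2,2\ell_1}$, where
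\[
h_{r,s}=\frac{(r-s\kappa/4)^2-(1-\kappa/4)^2}{\kappa}\,,\qquad \kappa=\frac4\pi\arccos\Big(-\frac{\sqrt q}2\Big).
\]

K\"ohler-Schindler and Lehmkuehler \cite{KSL} computed the arm exponents of the fuzzy Potts model, in which FK clusters receive one of \emph{two} colors. This describes the interface between one Potts spin and the union of all the others. It does not describe a cluster of spin $1$ running next to a cluster of spin $2$, which is the simplest event with thin walls. In this paper we treat any number of colors.

Fix $q\in[1,4)$, so that $\kappa\in[8/3,4)$. Let $\omega$ be critical FK percolation with cluster weight $q$, either on $\Z^2$ or on $\Z\times\Z_+$ with free boundary conditions. Give each cluster an independent uniform \emph{label} in $[0,1]$. A \emph{color} is a Borel set $A\subset[0,1]$ of measure $|A|\in(0,1)$, and a vertex has color $A$ if the label of its cluster lies in $A$. For $q=3$, the three thirds of $[0,1]$ are the spins of the Potts model. A path is \emph{strong} if it makes nearest-neighbor steps and \emph{weak} if diagonal steps are also allowed.

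A \emph{word} $\tau=(A_1,\dots,A_k)$ is a sequence of colors, each marked strong or weak, such that any two consecutive colors are disjoint and are not both weak. In the plane we require $k\ge2$ and regard $A_k$ and $A_1$ as consecutive. Let $\Lambda_n=[-n,n]^2$ and let $\Lambda_{m,n}$ be the annulus between $\partial\Lambda_m$ and $\partial\Lambda_n$. The event $\cA_\tau(m,n)$ is that $k$ disjoint paths with the prescribed colors and marks cross $\Lambda_{m,n}$ in the prescribed order. The order is counterclockwise in the plane, and from left to right in the halfplane.

Define the \emph{charge} of a color of measure $r$, and of a word, by
\begin{equation}\label{eq:charge}
w(r)=\frac2\pi\arccot\Big((2r-1)\sqrt{\frac q{4-q}}\Big),\qquad w_\tau=\sum_{j=1}^k w(|A_j|),
\end{equation}
where $\arccot$ takes values in $(0,\pi)$.

\begin{thm}\label{thm:bulk}
Let $q\in[1,4)$ and let $\tau$ be a word for the plane. As $n/m\to\infty$ with $m\ge k$,
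\[
\P(\cA_\tau(m,n))=\Big(\frac mn\Big)^{\alpha_\tau+o(1)},\qquad \alpha_\tau=\frac{4w_\tau^2-(4-\kappa)^2}{8\kappa}\,.
\]
\end{thm}

On the way we obtain the corresponding statement at a free boundary.

\begin{thm}\label{thm:half}
Let $q\in[1,4)$ and let $\tau$ be a word for the halfplane. As $n/m\to\infty$ with $m\ge k$,
\[
\P(\cA_\tau(m,n))=\Big(\frac mn\Big)^{\alpha^+_\tau+o(1)},\qquad \alpha_\tau^+=\frac{w_\tau(2w_\tau+\kappa-4)}{2\kappa}\,.
\]
\end{thm}

The function $w$ decreases from $\kappa/2$ to $2-\kappa/2$ and satisfies
\begin{equation}\label{eq:values}
w(r)+w(1-r)=2,\qquad w(1/q)=\kappa-2 .
\end{equation}
For two complementary colors, the theorems therefore reduce to the formulas of \cite{KSL}. The first identity also accounts for the fact, noted there, that the even exponents do not depend on $r$. This independence fails as soon as there is a third color. For the Potts model itself we get the following.

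\begin{thm}\label{thm:potts}
Consider the critical three-state Potts model on $\Z^2$. Fix a cyclic sequence of $\ell\ge2$ spins in which $\ell_1$ consecutive pairs differ and $\ell_2=\ell-\ell_1$ agree. The probability that $\ell$ distinct spin clusters of the restriction to $\Lambda_{m,n}$ cross this annulus, with these spins in this order, is
\[
\Big(\frac mn\Big)^{2h_{\ell_1-\ell_2,2\ell_1}+o(1)},\qquad 2h_{\ell_1-\ell_2,2\ell_1}=\frac{(4\ell_1+6\ell_2)^2-1}{60}\,,
\]
as $n/m\to\infty$ with $m\ge2\ell$.
\end{thm}

For example, two arms with different spins have exponent $21/20$. Three arms with three different spins have exponent $143/60$. The latter exceeds $2$, so macroscopic clusters of the three spins do not meet at a common point in the scaling limit. In the same way, Theorem \ref{thm:half} gives the boundary exponents $h_{1+2(\ell_1-\ell_2),1+4\ell_1}$ predicted in \cite{DJS2}, with the first cluster counted in $\ell_1$.

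\subsection{Earlier work and scope}

The continuum model with two colors was constructed by Miller, Sheffield and Werner \cite{MSW1}, who determined the law of its interfaces in \cite{MSW2}. The charge \eqref{eq:charge} is a reparametrization of their formula. A similar parametrization occurs for the boundary loop weights of Jacobsen and Saleur \cite{JS}. The lattice exponents for two colors are due to \cite{KSL}, building on \cite{Wu}, and the bulk one-arm exponent is due to Liu, Sun, Yu and Zhuang \cite{LSYZ}. A three-point constant for Potts spin clusters was found in \cite{CLWZ}. All these results compare one color with its complement.

The lattice results just mentioned assume that FK loops converge to CLE in Jordan domains, as is known for $q=2$. Convergence of the \emph{whole-plane} loops for $q\in[1,4)$ was recently proved in the preprint \cite{OAI}; see also \cite{ADHLM} for $q=4$. We quote this as Theorem \ref{thm:input} and derive from it what we need in domains.

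We do not treat $q=4$, or words in which consecutive colors overlap. Nor do we treat the continuation of the Potts model to non-integer $q$ by chromatic polynomials, which is also considered in \cite{DJS1}.

\subsection{Overview}

We never need the joint law of the interfaces for different colors. The main idea is to use a single two-color exploration twice, once backwards and once forwards.

Let $S$ be the complement of $A_1$ and let $\tau'=(A_2,\dots,A_k)$. The arms of $\tau'$ run inside a region bounded by an interface with $S$ on its inner side. Their probability inside such a region is unknown. However, its average over the region is the halfplane probability of the shorter word $\tau'$, which we know by induction. A Tauberian argument undoes the average. We then average again, over regions that come with an arm of color $A_1$. Near a boundary point this gives Theorem \ref{thm:half}, and near an interior point it gives Theorem \ref{thm:bulk}. The forward step is in the spirit of the cascade relations of Lawler and Werner \cite{LW}.

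\begin{itemize}
\item Section \ref{sec:background} collects the inputs on FK percolation and CLE percolations.
\item Section \ref{sec:discrete} shows that arms can be prolonged and glued at a subpolynomial cost. We borrow the almost-arms of \cite{KSL} and the recursion over scales of Kesten \cite{Kes}. Instead of separating the arms, we enclose them by finitely many FK clusters, which works for any number of colors.
\item Section \ref{sec:convergence} passes between lattice and continuum arms.
\item Section \ref{sec:continuum} contains the SLE estimates and the induction.
\item Section \ref{sec:combine} proves the three theorems.
\end{itemize}

\medskip
\noindent\textbf{Notation.} We write $\lesssim$ and $\asymp$ for bounds up to constants, which may depend on $q$ and $\tau$. The ball of radius $r$ around $z$ is $B_r(z)$, and $\omega|_U$ is the restriction of $\omega$ to $U$. Two clusters are \emph{adjacent} if they contain nearest neighbors. Lattice scales are rounded to integers without comment.

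\section{Background}\label{sec:background}

\subsection{FK percolation}

We use the FKG inequality, the domain Markov property, comparison of boundary conditions, and the following facts.

\emph{RSW} \cite[Theorem 1.2]{DMT}. A discrete quad of bounded extremal length is crossed by an open path with probability bounded below, uniformly in the boundary conditions. The same is true for dual open paths.

\emph{Mixing} \cite[Corollaries 2.1 and 2.2]{KSL}. In the plane and in the free halfplane, the law of $\omega|_{\Lambda_n}$ changes by a bounded factor when one conditions on, or alters, the configuration outside $\Lambda_{2n}$.

\emph{Chains} \cite[Theorem 7.5]{DMT}, \cite[Theorem 2.6]{KSL}. Consider a rectangle of fixed shape and size $m$. With probability tending to $1$ as $\beta\to0$, uniformly in $m$, it is crossed by a strong path that visits only clusters of diameter at least $\beta m$. Such crossings can be joined into circuits. In the halfplane they can be joined to the boundary line, since by RSW the line is touched by macroscopic clusters. By RSW, the number of clusters of diameter at least $\beta m$ in a box or annulus of size $m$ has bounded moments of all orders.

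We also need the standard fact that clusters which come close to each other touch. Call a cluster of $\omega|_{B_{\beta m}(x)}$ \emph{deep} if it joins $B_{\delta m}(x)$ to $\partial B_{\beta m}(x)$. In the halfplane, the boundary line counts as one more deep cluster if it meets $B_{\delta m}(x)$. It is adjacent to the clusters that have a vertex on it.

\begin{lemma}\label{lem:touch}
Fix $\beta>0$. With probability tending to $1$ as $m\to\infty$ and then $\delta\to0$, every $x\in\Lambda_{5m}$ has at most two deep clusters, and if it has two, they are adjacent.
\end{lemma}

\begin{proof}
Away from the line, a failure produces six arms. Their exponent exceeds $2$ by \cite[Corollary 6.7]{DMT}, and a union bound concludes, as in \cite[Lemma 4.3]{KSL}.

Cover the line by overlapping boxes of side a small multiple of $\beta m$. Follow an interface from the boundary of a box until it first comes within $\delta m$ of the middle part of the bottom side. By RSW in order $\log(1/\delta)$ annuli around its tip, its open side is joined to the line inside the box with probability $1-o(1)$. Hence deep clusters near the line touch it, and by using smaller boxes we see that they do so near $x$. Next, reveal from left to right the clusters that cross a box from the line. After each of them, RSW around its rightmost point on the line shows that the next one is unlikely to touch the line near that point. The number of interfaces and clusters involved is tight, so a union bound concludes.
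\end{proof}

Put $\kappa'=16/\kappa$. Loops are compared in the uniform distance up to reparametrization. Collections of loops converge if, for each $\eps>0$, their loops of diameter larger than $\eps$ can eventually be matched within distance $\eps$.

\begin{thm}[{\cite[Theorem 1.1(ii)]{OAI}}]\label{thm:input}
For $q\in[1,4)$, the collection of all interface loops of critical FK percolation on $\delta\Z^2$ converges in law to nested whole-plane $\CLE_{\kappa'}$ as $\delta\to0$.
\end{thm}

\subsection{CLE percolations}

Let $\Gamma$ be a nested $\CLE_{\kappa'}$ in a Jordan domain or in $\H$. A loop of odd nesting level and its children are the boundaries of a cluster. Each cluster receives an independent uniform label, which its boundary loops inherit. A \emph{strand} of color $A$ is a path made of finitely many arcs of loops with labels in $A$. This notion is conformally invariant and depends only on the loops that are used.

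Strands of disjoint colors may touch, but they do not cross or share an arc. Crossings by strands are \emph{in order} if they are uniform limits of disjoint crossings in that order. We use the following planar fact without comment. If ordered paths run through a topological rectangle whose ends are separated by an annulus or half-annulus, then they contain crossings of it in the same order.

An SLE \emph{with weights} $(V_-,V_+)$ is an $\SLE_\kappa(V_--2;V_+-2)$ with force points immediately to the left and right of its starting point. It is simple, and it hits a side of the boundary exactly when the weight on that side is less than $\kappa/2$. Its law is reversible \cite{IG1,IG2}. Put
\[
V(r)=\frac\kappa2-w(r)\in(0,\kappa-2),\qquad\text{so that}\quad V(r)+V(1-r)=\kappa-2 .
\]
In the notation of \cite[Section 2.6]{KSL}, $V(r)=\rho_B(\kappa',r)+2$.

\begin{thm}[\cite{MSW1,MSW2}]\label{thm:msw}
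Let $S$ be a color and $r=|S|$. The labeled ensemble $\Gamma$ can be coupled with a boundary conformal loop ensemble (BCLE), whose simple true and false loops we call $S$-loops and $S^c$-loops, so that the following holds.
\begin{enumerate}[(i)]
\item The interface $\gamma$ between two boundary points, with $S$-loops on its right, has weights $(V(1-r),V(r))$. It is a branch of the conformally Markov exploration tree that traces the BCLE.
\item Let $\Omega$ be a component to the right of $\gamma$, bounded by an excursion of $\gamma$ and a boundary arc $(u,v)$. Given $\gamma$, the labeled loops in $\Omega$ have a law $\mu_S$ that is conformally invariant in $(\Omega,u,v)$. The excursion is completed to an $S$-loop by an SLE $\gamma'$ in $\Omega$ between $u$ and $v$, with weight $2$ towards the excursion and weight $V(1-r)$ towards $(u,v)$. Given $\gamma'$, the components between $\gamma'$ and $(u,v)$ carry the law $\mu_{S^c}$.
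\item Given the BCLE, the labeled loops inside an $S$-loop have a conformally invariant law $\nu_S$.
\item There is a countable family $\Sigma^S$ of simple curves, made of the excursions of the BCLE and of further loops, each with an $S$ side and an $S^c$ side. No loop of $\Gamma$ crosses these curves, and a loop touching one has the color of the side it lies on. Two touching loops of colors $S$ and $S^c$ are separated by exactly one curve. Each curve is the Hausdorff limit, on either side, of strands of the color of that side. These strands are closed if the curve is a loop. Otherwise they end on the boundary near the endpoints of the curve.
\end{enumerate}
\end{thm}

Parts (i)--(iii) are the iterative construction of \cite[Section 7]{MSW1}, with the parameters found in \cite{MSW2}; see \cite[Theorem 2.9]{KSL}. For the approximation in (iv), see \cite[Proposition 6.1]{MSW1} and \cite[Proposition 2.12, Corollary 2.14, and Step 1 in the proof of Theorem 4.2]{KSL}. These are purely continuum statements. The passage from colors to labels is immediate, because given the two-coloring the labels are independent and uniform in $S$ or in $S^c$.

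\section{Multicolor arms: Extension and gluing}\label{sec:discrete}

We write this section for the plane. In the halfplane, circuits are replaced by paths joining the two half-lines, and the line is not part of the boundary of a half-annulus. Nothing else changes unless we say so.

\subsection{Almost-arms, rims and blocks}

\begin{defn}
Let $U$ be an annular region. A \emph{$\tau$-crossing} of $U$ consists of $k$ ordered paths across $U$, strong or weak as prescribed, that visit pairwise disjoint sets of clusters of $\omega|_U$. Every cluster visited by the $j$th path, other than the clusters of its two endpoints, must avoid $\partial U$ and have its label in $A_j$. Let $\cB_\tau(m,n)$ be the event that $\Lambda_{m,n}$ has a $\tau$-crossing.
\end{defn}

These are the almost-arms of \cite[Section 3.1]{KSL}. We have $\cA_\tau(m,n)\subset\cB_\tau(m,n)$. Indeed, an open path from the $j$th arm to another arm would have to meet an arm next to the $j$th one, and those have disjoint colors. A $\tau$-crossing of $U$ yields one of every annular subregion: cut each path at the clusters that meet the new boundary, and continue inside them. Finally, the conditional probability of a $\tau$-crossing given $\omega$ depends only on $\omega|_U$. For disjoint regions, these events are conditionally independent. Mixing therefore applies to them.

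Fix $M\ge1$ and $\beta,\theta\in(0,1/4)$. An \emph{outer rim} at scale $m$ is a union $K$ of at most $M$ clusters of $\omega|_{\Lambda_{m/2,4m}}$ with two properties. First, these clusters have diameter at least $\beta m$ and avoid $\partial\Lambda_{4m}$. Second, $K$ contains a circuit around the origin in $\Lambda_{m,2m}$ that meets all of them.

Let $D(K)$ be the unbounded face of the subgraph of $\Z^2$ induced by $K$. Its vertices form the unbounded weakly connected component of $\Z^2\setminus K$, and all edges from them to $K$ are closed. A cluster of the rim is \emph{exposed} if it meets $\partial D(K)$. A \emph{port} is an arc of $\partial D(K)$ whose vertices all lie in one cluster of the rim and whose harmonic measure from infinity is at least $\theta$.

\emph{Inner rims} are defined in the same way, with inside and outside exchanged, using the face that contains the origin. In the halfplane, we add the line to $K$ when forming the face, and we take harmonic measure from a point of the face at distance of order $m$ from its boundary.

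\begin{lemma}\label{lem:port}
Fix $\beta$. With probability tending to $1$ as $m\to\infty$ and then $\theta\to0$, every exposed cluster of every rim at scale $m$ has a port.
\end{lemma}

\begin{proof}
Choose $\delta_2\ll\delta_1\ll\beta$ so that Lemma \ref{lem:touch} holds with high probability for the pairs of radii $(\beta m/4,10\delta_1m)$ and $(\delta_1m,2\delta_2m)$. Work on this event. Let $J$ be a maximal arc of $\partial D(K)$ in a cluster $C$, and suppose that its harmonic measure is less than $\theta$. If $\theta$ is small, the length--area principle gives a crosscut of $D(K)$ of diameter at most $\delta_2m$ that separates $J$ from infinity.

Suppose that the part cut off reaches distance $2\delta_1m$ from the crosscut. Then a simple path in $D(K)$ passes once through the crosscut and splits a ball of radius $\delta_1m$ around it, with the two ends of the crosscut on opposite sides. Their clusters in this ball are deep, and they are not adjacent, since the path crosses no edge between vertices of $K$. This contradicts Lemma \ref{lem:touch}. So $J$ has diameter at most $5\delta_1m$.

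Let $v,v'\notin C$ be the vertices of $\partial D(K)$ just before and after $J$. In a ball of radius $\beta m/4$ around a point of $J$, the clusters of $v$, of $v'$ and of that point are all deep. By Lemma \ref{lem:touch}, $v$ and $v'$ are joined by an open path in the ball. Together with a crosscut from $v$ to $v'$ running along $J$, this path encloses $C$. But $C$ has diameter at least $\beta m$, a contradiction.

In the halfplane, the line plays the role of one more cluster.
\end{proof}

A \emph{block} consists of an inner rim, an outer rim at a larger scale, and a $\tau$-crossing of the region between the two faces whose $2k$ endpoints lie in ports. We call this region the \emph{island}. It is a union of clusters of $\omega$. Given the island and the configuration in it, the two faces carry FK percolation with free boundary conditions. The labels of the end clusters of the crossing are not constrained.

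Let $\mathrm{Bl}_\delta(n,Rn)$ be the event that there is a block whose rims have dyadic scales in $[8n,R^\delta n]$ and $[R^{1-\delta}n,Rn/8]$. This event is local to $\Lambda_{n,Rn}$.

\begin{prop}\label{prop:block}
For each $\delta\in(0,1/4)$ there are $M,\beta,\theta,C$ such that, for $R$ and then $n$ large,
\[
\P(\cB_\tau(n,Rn))\le C(\log R)^2\,\P(\mathrm{Bl}_\delta(n,Rn))+R^{-1/\delta}.
\]
\end{prop}

\begin{proof}
Let $H(n,m)$ be the event that there is an outer rim $K$ at scale $m$ and a $\tau$-crossing from $\partial\Lambda_n$ to ports of $K$, in the region between $\partial\Lambda_n$ and $D(K)$. We claim that for every $\eta>0$ the parameters can be chosen so that
\begin{equation}\label{eq:rec}
\P(\cB_\tau(n,8m))\le C_0\,\eta\,\P(\cB_\tau(n,m/4))+C\,\P(H(n,m)),
\end{equation}
where $C_0$ does not depend on $\eta$.

Let $G$ be the event that some circuit around the origin in $\Lambda_{m,2m}$ meets at most $M$ clusters of $\omega|_{\Lambda_{m/2,3m}}$, all of diameter at least $\beta m$. Choose $M$ and $\beta$ so that $\P(G^c)\le\eta$. On $G$, select such a circuit as a function of $\omega|_{\Lambda_{m/2,3m}}$. For $s\in[3m,4m]$, let $K_s$ be the union of the clusters of $\omega|_{\Lambda_{m/2,s}}$ that meet it. Define the face and the exposed clusters of $K_s$ as for a rim.

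A cluster of $K_s$ that meets $\partial\Lambda_s$ is exposed. Hence an unexposed cluster does not grow with $s$, and it stays unexposed. The number of clusters plus the number of exposed clusters is therefore non-increasing in $s$, and it is at most $2M$. Split $[3m,4m]$ into $2M+1$ equal intervals $[s_l,s_{l+1}]$. Let $N_l$ be the event that this number is the same at $s_l$ and $s_{l+1}$. It says that no two clusters merge and that exposed clusters stay exposed. On $G$, some $N_l$ occurs.

Given $\omega|_{\Lambda_{s_l}}$, the event $N_l$ is decreasing. Indeed, closing edges outside $\Lambda_{s_l}$ creates no merger and enlarges the face. If an exposed cluster loses vertices, take a path in the old cluster from the boundary of the old face to the new cluster. The vertices before its arrival lie in the new face, so the new cluster is exposed.

Let $I_l$ be the event that $G$ holds and that the region between $\partial\Lambda_n$ and $D(K_{s_l})$ has a $\tau$-crossing. It depends only on $\omega|_{\Lambda_{s_l}}$ and on the labels of clusters that avoid $\partial\Lambda_{s_l}$. Moreover,
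\[
\cB_\tau(n,8m)\cap G\subset I_l\subset\cB_\tau(n,m/4).
\]
Let $F_l$ be the event that a dual open circuit separates $\partial\Lambda_{s_l}$ from $\partial\Lambda_{s_{l+1}}$. By FKG and RSW, applied conditionally on $\omega|_{\Lambda_{s_l}}$,
\[
\P(I_l\cap N_l)\le C_M\,\P(I_l\cap N_l\cap F_l).
\]
On the event on the right, $K_{s_{l+1}}$ is a rim. The intermediate clusters of the crossing are unchanged, and its last clusters are still distinct and exposed. If all exposed clusters have ports, we continue each path inside its last cluster to a port and obtain $H(n,m)$. By Lemma \ref{lem:port}, we can choose $\theta$ so that ports are missing with probability at most $\eta/((2M+1)C_M)$. This event and $G^c$ depend only on edges outside $\Lambda_{m/2}$, so mixing gives \eqref{eq:rec}.

Iterate \eqref{eq:rec} over the order $\delta\log R$ available scales. For $\eta$ small enough,
\[
\P(\cB_\tau(n,Rn))\le R^{-2/\delta}+C\sum_m\P(H(n,m)),
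\]
where $m$ runs over the dyadic scales in $[R^{1-\delta}n,Rn/8]$. For fixed $m$, the event $H(n',m)$ increases with $n'$ and is local to the outside of $\Lambda_{n'}$. The same argument with inside and outside exchanged thus applies to it. It gives $\P(H(n,m))\le R^{-2/\delta}+C\log R\;\P(\mathrm{Bl}_\delta(n,Rn))$, and the proposition follows.
\end{proof}

\subsection{Extension and gluing}

A \emph{pattern} consists of two finite systems of smooth colored arcs. The inner system lies inside $\Lambda_1$ and is scaled by $n$. The outer system lies outside $\Lambda_1$ and is scaled by $Rn$. In each system, $k$ arcs start on $\partial\Lambda_1$, with the colors and order of $\tau$. Arcs are disjoint, except that an arc may end on an earlier one.

We place the pattern in a square of side a fixed multiple of $Rn$, with free boundary conditions, and we allow arcs to end on its boundary. In the halfplane case, the bottom side of the square lies on the line. The pattern \emph{occurs} if the following three conditions hold.
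\begin{itemize}
\item Each arc is followed, within a small fixed relative tolerance, by a strong path of its color. This path reaches the boundary of the square if the arc does.
\item Paths whose arcs meet are adjacent.
\item The two systems are joined by ordered arms of $\tau$ in $\Lambda_{n,Rn}$.
\end{itemize}

\begin{prop}\label{prop:pattern}
Fix a pattern and $a>0$. Below, $o(1)$ refers to $R\to\infty$.
\begin{enumerate}[(i)]
\item If $\limsup_n\P(\text{pattern})\le R^{-a+o(1)}$, then $\limsup_n\P(\cB_\tau(n,Rn))\le R^{-a+o(1)}$.
\item If $\liminf_n\P(\cB_\tau(n,Rn))\ge R^{-a+o(1)}$, then $\liminf_n\P(\text{pattern})\ge R^{-a+o(1)}$.
\end{enumerate}
\end{prop}

\begin{proof}
By mixing, we may compute the probability of $\mathrm{Bl}_\delta(n,Rn)$ in the square. Fix possible values of the two rims. Condition on the event that they form a block, on the configuration in the island, and on the labels of its clusters that avoid its boundary.

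Choose a crossing. Its ports have harmonic measure at least $\theta$. Uniformizing the two faces therefore gives disjoint tubes, of extremal length bounded in terms of $\theta$, that lead from the ports to a distance comparable to the scale of the rim. Continue the tubes radially to the circles $\partial\Lambda_n$ and $\partial\Lambda_{Rn}$, and from there along the arcs of the pattern.

Treat the tubes one after another. In each, ask for an open path that follows it and is adjacent to the port, or to the earlier cluster on which it should end. Ask also for dual open paths that confine the cluster of this path to the tube. Then reveal that cluster. The remaining domain again has free boundary conditions. By RSW, and finite energy at the ends of the tubes, the construction succeeds with probability at least $c(\delta)R^{-C\delta}$, where $C$ does not depend on $\delta$. Giving the required colors to the new clusters and to the end clusters costs one more constant factor. The pattern then occurs.

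Let $Y$ be the number of pairs of rims at the relevant dyadic scales. A rim is a choice of at most $M$ macroscopic clusters, so $\|Y\|_p\le C_{p,\delta}(\log R)^2$ for each $p<\infty$. Summing over the values of the rims and using H\"older's inequality, we get
\[
c(\delta)R^{-C\delta}\,\P(\mathrm{Bl}_\delta(n,Rn))\le\E[Y;\text{pattern}]\le\|Y\|_p\,\P(\text{pattern})^{1-1/p}.
\]
Both claims follow from Proposition \ref{prop:block} on taking $\delta$ small and $p$ large.
\end{proof}

\begin{prop}\label{prop:glue}
Let $\tau^s$ be the word $\tau$ with all its colors marked strong. Suppose that, as $R\to\infty$,
\begin{equation}\label{eq:UL}
\limsup_{n}\P(\cB_\tau(n,Rn))\le R^{-a+o(1)},\qquad \liminf_n\P(\cB_{\tau^s}(n,Rn))\ge R^{-a+o(1)}.
\end{equation}
Then $\P(\cA_\tau(m,n))=(m/n)^{a+o(1)}$ as $n/m\to\infty$ with $m\ge k$.
\end{prop}

\begin{proof}
Fix a large $R$. Put $n_j=(4R)^j\max(4m,n_0)$, where $n_0=n_0(R,\delta)$ is large. The annulus $\Lambda_{m,n}$ contains $J=\log(n/m)/\log(4R)+O(1)$ of the annuli $\Lambda_{n_j,Rn_j}$. By mixing, $\P(\cA_\tau(m,n))\le\prod_jC\,\P(\cB_\tau(n_j,Rn_j))$. This gives the upper bound.

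By Proposition \ref{prop:block} and mixing, all $J$ annuli contain a block for $\tau^s$ with probability at least $R^{-(a+o(1))J}$. Fix all the rims and condition on the islands. The regions between the islands have free boundary conditions. Join corresponding ports of successive islands by $k$ separate clusters, as in the previous proof, and color them. This costs $c(\delta)R^{-C\delta}$ per block. Joining the first and last islands to $\partial\Lambda_m$ and $\partial\Lambda_n$ costs a constant that depends only on $R$ and $\delta$, by RSW and finite energy.

Let $Y_j$ be the number of pairs of rims in the $j$th annulus. Summing over the rims gives
\[
c(R,\delta)\,R^{-(a+C\delta+o(1))J}\le\E\Big[\prod_jY_j;\cA_{\tau^s}(m,n)\Big]\le\big(C_{p,\delta}(\log R)^2\big)^J\,\P(\cA_{\tau^s}(m,n))^{1-1/p}.
\]
The last step uses H\"older's inequality and mixing. Let $n/m\to\infty$, then $R\to\infty$, and finally $\delta\to0$ and $p\to\infty$.
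\end{proof}

\section{Convergence results}\label{sec:convergence}

Let $\cD$ be a square. Let $\omega_n$ be labeled FK percolation with free boundary conditions on lattice approximations of $\cD$, with meshes tending to $0$. Fix finitely many colors, together with their complements.

\begin{prop}\label{prop:conv}
Along a subsequence, the $\omega_n$ can be coupled with a labeled $\CLE_{\kappa'}$ in $\cD$ so that almost surely the following holds for each of these colors $A$.
\begin{enumerate}[(a)]
\item Every strand of color $A$ is a uniform limit of strong paths of color $A$. These end on the boundary if the strand does.
\item Let $\pi$ be a subsequential Hausdorff limit of weak or strong paths of color $A$, not reduced to a point. Then $\pi$ does not have points strictly on both sides of a curve of $\Sigma^A$. For any $x,y\in\pi$ and $\eta>0$, a strand of color $A$ joins $B_\eta(x)$ to $B_\eta(y)$ within distance $\eta$ of $\pi$. It can be taken to end on $\partial\cD$ if $x$ or $y$ lies there.
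\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: Comparison with random domains.} We work inside whole-plane loops, as is also done in \cite{Pei}. Let $\cD^-$ and $\cD^+$ be the squares obtained by shrinking and enlarging $\cD$ by $2\eta$. In the whole-plane model, let $\ell^\pm$ be the outermost loop at distance less than $\eta$ from the curve $\partial\cD^\pm$, and condition on its existence. This event has probability bounded below. Indeed, RSW provides an open and a dual open circuit along $\partial\cD^\pm$, together with open rungs from the first that touch the second at many prescribed places. The loop between the circuits visits these places in order.

Inside $\ell^\pm$, either the primal or the dual configuration has free boundary conditions. Call it $\omega_n^\pm$, shifting it by half a lattice diagonal in the second case. By self-duality and comparison of boundary conditions, we can couple $\omega_n^-\le\omega_n\le\omega_n^+$ on common edges.

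For $\eta$ outside a countable set, Theorem \ref{thm:input} shows that $\ell^\pm$ and the loops inside it converge in law. By the Markov property of whole-plane CLE \cite{MWW,GMQ}, the components surrounded by the limit of $\ell^\pm$ contain independent nested copies of $\CLE_{\kappa'}$. As $\eta\to0$, the boundary of the central component converges to $\partial\cD$ as a curve, and the other components shrink. By Rad\'o's theorem, conformal maps from $\cD$ onto the central component converge uniformly to the identity.

Hence, if $\eta=\eta_n\to0$ slowly enough, the loops of each of $\omega^\pm_n$ converge in law to $\CLE_{\kappa'}$ in $\cD$. Along a subsequence we may assume joint almost sure convergence, to $\Gamma^-$ and $\Gamma^+$. The macroscopic clusters then converge in the Hausdorff sense to the continuum clusters. These are the closed sets between a loop of odd level and its children.

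\emph{Step 2: Labels.} For rational open balls $U,U'$, consider the event that some continuum cluster meets both. If it holds for $\Gamma^-$, then it holds for $\Gamma^+$. The two probabilities are equal, so the two events agree almost surely.

Let $C,C'$ be distinct clusters of $\Gamma^-$. Since distinct loops share no arc, each of $C,C'$ has a point lying in no other cluster. By local finiteness, there are balls $U,U'$ meeting $C,C'$ respectively such that no cluster of $\Gamma^-$ meets both. The same then holds for $\Gamma^+$. So the lattice approximations of $C$ and $C'$ eventually lie in different clusters of $\omega_n^+$, and thus of $\omega_n$.

Enumerate and label the clusters of $\Gamma:=\Gamma^-$. Give each cluster of $\omega_n$ the label of the first continuum cluster whose approximation it contains, and a fresh label if there is none. This labeling has the correct law, and each continuum cluster eventually passes its label on.

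\emph{Step 3: Proof of (a).} An arc of a loop of $\Gamma$ is a limit of open paths of $\omega_n^-$. These are open in $\omega_n$ and carry the right label. Where two arcs meet, Lemma \ref{lem:touch} for $\omega_n$ shows that the two paths lie in equal or adjacent clusters of an arbitrarily small ball. It likewise joins a path to the boundary near an endpoint on $\partial\cD$. (Almost surely no loop visits a corner.) Passing to a further subsequence makes these statements almost sure.

\emph{Step 4: Proof of (b).} A connected lattice set of color $A$ cannot cross a strong path of color $A^c$. By (a) and Theorem \ref{thm:msw}(iv), a limit of such sets cannot have points strictly on both sides of a curve of $\Sigma^A$. This is the first claim.

Apply the chain estimate to $\omega_n^-$ and to its dual. A path that crosses a given rectangle in $\cD$ the short way then meets a macroscopic cluster and a macroscopic dual cluster, and hence a macroscopic loop. So the union of finitely many loops of $\Gamma$ contains a long crossing of the rectangle. Also, loops touch $\partial\cD$ at a dense set of points. It follows that there is a connected finite union $N$ of loops such that all components of $\overline\cD\setminus N$ have diameter less than $\eta/4$. We may assume that $\eta$ is less than the diameter of $\pi$.

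Finitely many curves of $\Sigma^A$ separate touching loops of $N$. They cut $\cD$ into regions whose adjacency graph is a tree. Since $N$ is connected, in each region the loops of $N$ and the sides of the bounding curves all have the same color, $A$ or $A^c$. By Step 3, $N$ is approximated by a connected network of strong paths, which the paths converging to $\pi$ must meet. They can only meet it in a cluster of color $A$. Apply the first claim to their union with this cluster. It shows that $\pi\subset\overline X$ for a region $X$ of color $A$.

Let $G$ be the union of the loops of $N$ in $X$ and the curves bounding $X$. It is connected, so the components of $\overline X\setminus G$ have connected relative boundaries. They have diameter less than $\eta/4$. The boundaries of the components met by $\pi$, together with $\pi\cap G$, form a connected subset of $G$ that is close to $\pi$ and comes close to $x$ and $y$. If $x$ or $y$ is on $\partial\cD$, this subset reaches $\partial\cD$ nearby.

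As $G$ is a finite union of curves, we obtain a path with the required properties, made of finitely many arcs of $G$. Replace each arc of a curve of $\Sigma^A$ by a piece of an approximating strand on the side of $X$. This piece meets the loops attached at the ends of the arc, because those loops immediately leave the curve on that side. The result is the desired strand.
\end{proof}

From now on we identify $\cD$ with $\H$ by a conformal map, with $0$ in the middle of the bottom side, and we draw patterns in $\H$. This distorts the annuli that we consider only by bounded factors.

\section{Continuum exponents via exploration paths}\label{sec:continuum}

We write $g_t$ for the Loewner maps of an SLE from $0$ to $\infty$, $W$ for its driving function, and $O^\pm$ for its force points. Put $a=O^+-W$ and $b=W-O^-$. All local martingales below are instances of those in \cite{SW}, and can be checked by It\^o's formula. Let
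\[
h(V)=\frac{(V-2)(V+2-\kappa)}{4\kappa}\,.
\]
Then $h(\kappa-V)=h(V)$, the function $h$ increases on $[\kappa/2,\infty)$, and $\alpha^+_\tau=h(\kappa-2+2w_\tau)$.

\subsection{Undoing an average}

We say that $g$ \emph{has exponent} $\mu$ if $g(L)=e^{-\mu L+o(L)}$ as $L\to\infty$.

\begin{lemma}\label{lem:tauber}
Let $X_L\in[0,\infty]$ be random variables such that $L\mapsto\E[e^{-\lambda X_L}]$ has exponent $\xi(\lambda)$ for all $\lambda>0$, where $\xi$ is $C^1$ and $\xi'>0$. Let $g\colon[0,\infty]\to[0,1]$ be non-increasing with $g(\infty)=0$, and let $\mu>0$. Then $g$ has exponent $\mu$ if and only if $L\mapsto\E[g(X_L)]$ has exponent $\xi(\mu)$.
\end{lemma}

\begin{proof}
If $g$ has exponent $\mu$, then $e^{-(\mu+\delta)t}\lesssim g(t)\lesssim e^{-(\mu-\delta)t}$ for each $\delta>0$. This gives one direction.

For the converse, put $t=\xi'(\mu)$ and $E_L=\{|X_L-tL|\le\delta L\}$. By the exponential Chebyshev inequality and differentiability, there is $c>0$ such that, for all $\mu'$ close enough to $\mu$,
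\begin{equation}\label{eq:cheb}
\E[e^{-\mu'X_L};E_L^c]\le e^{-(\xi(\mu)+c)L+o(L)}.
\end{equation}
Taking $\mu'=\mu$, we see that $\P(E_L)$ lies between the two values $e^{-(\xi(\mu)-\mu t\pm\mu\delta)L+o(L)}$. Since $g((t+\delta)L)\,\P(E_L)\le\E[g(X_L)]$ and $\delta$ is arbitrary, we get $g(s)\le e^{-\mu s+o(s)}$.

By this bound and \eqref{eq:cheb} with $\mu'<\mu$, the event $E_L^c$ contributes negligibly to $\E[g(X_L)]$. Hence $g((t-\delta)L)\,\P(E_L)\ge e^{-\xi(\mu)L+o(L)}$, which gives the matching lower bound.
\end{proof}

\subsection{The region on one side of an interface}

Let $\gamma$ have weights $V_-,V_+\in(0,2]$. Suppose that $[1,e^L]$ lies on the boundary of a single component $\Omega$ to the right of $\gamma$, and let $(u,v)$ be the boundary arc of $\Omega$ in $\R_+$. Let $\phi\colon\Omega\to\H$ be conformal with $\phi(u)=0$ and $\phi(v)=\infty$, and put
\[
X_L=\log\big(\phi(e^L)/\phi(1)\big).
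\]
If there is no such component, put $X_L=\infty$. We read $e^{-0\cdot X_L}$ as the indicator of $\{X_L<\infty\}$.

\begin{lemma}\label{lem:kernel}
Let $\lambda>0$, or let $\lambda=0$ and $V_+<\kappa/2$. Let $V'>\kappa/2$ solve $h(V')=h(V_+)+\lambda$. Then $L\mapsto\E[e^{-\lambda X_L}]$ has exponent
\[
\xi(\lambda)=h(V_-+V')-h(V_-+V_+).
\]
\end{lemma}

\begin{proof}
Put $R=e^L$, $\rho_\pm=V_\pm-2$ and $\sigma=V'-V_+>0$, so that $\xi=\lambda+\sigma V_-/(2\kappa)$. Let $c=g_t(1)-O^+$, $x=a+c$ and $s=x+b$. Until $1$ is swallowed,
\[
d\log c=-\frac{2\,dt}{ax},\qquad ds=\frac{2\,dt}x+\frac{2\,dt}b,\qquad da=\frac{V_+\,dt}a-\frac{\rho_-\,dt}b-\sqrt\kappa\,dB .
\]

\emph{Upper bound.} Suppose that $X_L<\infty$. Then $s$ reaches $R/2$ before $1$ is swallowed. At any earlier time, every curve from $(u,1)$ to $(R,v)$ in $\Omega$ is also a curve in the slit domain. It joins the arc from $O^+$ to $1$ with the arc from $R$ through $\infty$ to the tip. Comparing extremal distances, and hence cross-ratios, gives
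\[
e^{-X_L}\le\frac cx\Big(1+\frac a{g_t(R)-O^+}\Big)\le\frac{2c}x\,.
\]

Suppose that $x<\delta_1s$ throughout a period in which $s$ grows from $s_0$ to $2s_0$. For small $\delta_1$, this period has length at most $\delta_1s_0^2$, and $\int dt/a\ge\int dt/x\ge s_0/4$ over it. Since $\rho_-\le0$ and $a\le2\delta_1s_0$, the Brownian motion $B$ must move by a fixed multiple of $s_0$. This has conditional probability at most $2e^{-c_1/\delta_1}$.

Fix $\delta,K>0$, and let $T$ be the first time at which $s\ge R^{1-\delta}$ and $x\ge\delta_1s$. For $\delta_1$ small, the probability that $s$ reaches $R/2$ before both $T$ and the swallowing of $1$ is thus $O(R^{-K})$.

Let $p=\sigma(\sigma+4-\kappa)/(4\kappa)>0$. The process
\[
N=g_t'(1)^p\,x^{\sigma/\kappa}\,c^{\sigma\rho_+/(2\kappa)}\,s^{\sigma\rho_-/(2\kappa)}
\]
is a nonnegative local martingale started at $1$. We have $g_t'(1)\ge c$ and $p+\sigma\rho_+/(2\kappa)=\lambda$. Therefore $N_T\gtrsim(c/s)^\lambda s^\xi$, and $\E[e^{-\lambda X_L}]\lesssim R^{-(1-\delta)\xi}+R^{-K}$.

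\emph{Lower bound.} In the time $\log(a+b)$, the ratio $y=a/(a+b)$ is a diffusion with drift $(V_+(1-y)-V_-y)/2$ and variance $\kappa y(1-y)/2$. Its hitting time of $1/2$ is tight, uniformly in the starting point. So with positive probability there is a stopping time $t_0$ at which $a=b\in[1/100,1/8]$. At that time $c\ge3/4$.

Let $G_t$ be the derivative at $O^+$ of the Loewner flow started at $t_0$. Then $c_t\ge c_{t_0}G_t$. Weight by the local martingale
\[
G_t^\lambda\,a^{\sigma/\kappa}(a+b)^{\sigma\rho_-/(2\kappa)}.
\]
This changes the weight $V_+$ to $V'>\kappa/2$, so $a$ no longer hits $0$. Let $T$ be the first time at which $a=b\ge C_1R$. Under the new measure, $a_T\le C_2R$ with probability at least $1/2$, if $C_2$ is large. Let $E$ be the event that this happens and that $a$ has not vanished on $[t_0,T]$. Then
\[
\E[c_T^\lambda;E]\gtrsim R^{-\sigma V_-/(2\kappa)}.
\]

After time $T$, the mapped and rescaled curve is an SLE with force points at $\pm1$. Almost surely it stays at positive distance from $1$. So for some $\delta_0>0$ it avoids $B_{\delta_0}(1)$ with probability at least $1/2$. Since $g_T(R)-O^+_T\le R$, we can choose $C_1$ so that the images of $1$ and $R$ lie in $B_{\delta_0/2}(1)$. Schwarz reflection and Koebe distortion then give $e^{-X_L}\gtrsim c_T/R$. Hence $\E[e^{-\lambda X_L}]\gtrsim R^{-\xi}$.
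\end{proof}

\subsection{Arms that end on the boundary}

Let $\tau$ be a word for the halfplane. Let $F_\tau(L)$ be the event that there are points
\[
0<x_1<\dots<x_k<1,\qquad e^L<y_k<\dots<y_1
\]
such that a strand of color $A_j$ joins $x_j$ to $y_j$, for each $j$.

\begin{prop}\label{prop:rainbow}
The function $L\mapsto\P(F_\tau(L))$ has exponent $\alpha^+_\tau$.
\end{prop}

\begin{proof}
Put $V_1=V(|A_1|)$, $\bar V_1=\kappa-2-V_1$ and $S=A_1^c$.

We first record a decomposition. Let $A$ be a color that contains the first color of a word $\tau_0$, and let $\gamma$ be the interface with $A$ on its right. By Theorem \ref{thm:msw}(iv), $\gamma$ passes above every strand of color $A$ from $(0,1)$ to $(e^L,\infty)$, and it then avoids $[1,e^L]$. The later strands of $\tau_0$ lie below the first one. So $F_{\tau_0}(L)$ occurs exactly when the component $\Omega$ above $[1,e^L]$ exists and the same event occurs for the loops in $\Omega$. If $\tau_0=(A)$, the second condition is automatic, since the excursion bounding $\Omega$ is approximated by strands.

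For $k=1$, apply Lemma \ref{lem:kernel} with $\lambda=0$ and weights $(\bar V_1,V_1)$. It gives the exponent $h(\bar V_1+\kappa-V_1)=h(\kappa-2+2w_\tau)$.

Now let $k\ge2$, let $\tau'=(A_2,\dots,A_k)$ and $w'=w_{\tau'}$, and assume the result for $\tau'$. Let $g(L)$ be the probability of $F_{\tau'}(L)$ under $\mu_S$ in $(\H,0,\infty)$. This function is non-increasing.

\emph{Backward step.} Since $A_2\subset S$, the decomposition gives $\P(F_{\tau'}(L))=\E[g(X_L)]$, where $X_L$ is taken for the weights $(V_1,\bar V_1)$. The left side has exponent $h(V_1+\bar V_1+2w')$. We have $w'\ge w(|S|)=\kappa/2-\bar V_1$. If this inequality is strict, Lemmas \ref{lem:tauber} and \ref{lem:kernel}, with $V'=\bar V_1+2w'$, show that $g$ has exponent
\begin{equation}\label{eq:mu}
\mu=h(\bar V_1+2w')-h(\bar V_1)>0 .
\end{equation}
Otherwise $\tau'=(S)$ up to a null set. Then $g\equiv1$, and the same formula holds with $\mu=0$.

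\emph{Forward step.} Apply the decomposition with $A=A_1$, and consider the curve $\gamma'$ of Theorem \ref{thm:msw}(ii) in $\Omega$. It has weights $(2,\bar V_1)$, and it has the color $S$ on its lower side. A strand of color $A_1$ is automatically present along the excursion that bounds $\Omega$. Therefore $F_\tau(L)$ occurs exactly when $\gamma'$ also leaves a component above $[1,e^L]$ and $F_{\tau'}$ occurs in that component. This component carries the law $\mu_S$.

By Lemmas \ref{lem:tauber} and \ref{lem:kernel}, averaging $g$ over $\gamma'$ gives a non-increasing function with exponent
\[
h(2+\bar V_1+2w')-h(2+\bar V_1)=h(2+\bar V_1+2w')-h(V_1).
\]
We average this over $\gamma$, which has weights $(\bar V_1,V_1)$. The resulting exponent is $h(2\bar V_1+2+2w')$. Since $2\bar V_1+2=\kappa-2+2w(|A_1|)$, this equals $\alpha_\tau^+$.
\end{proof}

\subsection{An interface near an interior point}

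Fix a color $S$, and let $\gamma$ be the interface from $0$ to $\infty$ with $S$ on its right. We use the same symbol for an $S$-loop and for its interior. For points $z,z'$ in an $S$-loop $\cL$, let $\ell(z,z')$ be their hyperbolic distance. Thus some conformal map $\psi\colon\cL\to\H$ sends them to $i$ and $ie^{\ell}$.

Let $Q=[-\frac1{10},\frac1{10}]\times[0,\frac{11}{10}]$. Let $\mathcal T_\eps$ be the event that the following three conditions hold.
\begin{itemize}
\item The curve $\gamma$ hits $B_\eps(i)$ and stays in $Q$ until then.
\item Between its first visit to height $3/4$ and that hitting time, it stays above height $1/2$.
\item The points $i$ and $100i$ lie in the same $S$-loop.
\end{itemize}
For $\sigma\ge0$, put
\begin{equation}\label{eq:sigma}
\lambda=\frac{\sigma(\sigma+4-\kappa)}{4\kappa}=h(\sigma+2),\qquad \alpha=\frac{(\sigma+\kappa)(\sigma+8-\kappa)}{8\kappa}\,.
\end{equation}
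The next estimate is a version of the one-point multifractal estimate for SLE; compare \cite{GMS}.

\begin{prop}\label{prop:interior}
As $\eps\to0$, the following hold.
\begin{enumerate}[(i)]
\item $\E[e^{-\lambda\ell(i,100i)};\mathcal T_\eps]\le\eps^{\alpha+o(1)}$.
\item Let $\sigma>0$. There are $c>0$, an event $\mathcal U_\eps$ and a point $z_1$, the last two determined by the BCLE, with $\E[e^{-\lambda\ell(i,z_1)};\mathcal U_\eps]\ge c\eps^\alpha$. On $\mathcal U_\eps$, the points $i$ and $z_1$ lie in an $S$-loop $\cL$, with $\dist(i,\partial\cL)\le\eps$ and $|z_1-i|\ge c$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $Z=g_t(i)-W=X+iY$, $\vartheta=\arg Z$ and $\Upsilon=Y/|g_t'(i)|$. Thus $\Upsilon$ is half the conformal radius seen from $i$. For $\SLE_\kappa$ without force points,
\[
M=\Upsilon^{-\alpha}\,Y^{\lambda+\sigma/\kappa}(\sin\vartheta)^{(\sigma+8-\kappa)/\kappa},\qquad M'=\Upsilon^{-\nu}\,Y^\lambda|Z|^{\sigma/\kappa}
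\]
are local martingales, where $\nu=\sigma(\sigma+8-2\kappa)/(8\kappa)\ge0$. Weighting by them adds a force point at $i$, with $\rho=\kappa-8-\sigma$ and $\rho=\sigma$ respectively. In the time $u=-\log\Upsilon$,
\begin{equation}\label{eq:angle}
d\vartheta=\frac{\kappa-4-\rho}4\cot\vartheta\,du+\frac{\sqrt\kappa}2\,dB,\qquad d\log Y\le-\frac{du}2\,,
\end{equation}
where $\rho=0$ for the unweighted curve.

We also need to remove the boundary force points of $\gamma$. Over a bounded time interval on which $a$ and $b$ stay in a compact subset of $(0,\infty)$, the density of $\gamma$ with respect to $\SLE_\kappa$ is bounded above and below. Indeed, it is a product of powers of $a$, $b$, $a+b$ and the derivatives of the flow at $O^\pm$.

\emph{Proof of (i).} Let $t_0$ be the hitting time of height $3/4$. On $\mathcal T_\eps$, from $t_0$ until $B_\eps(i)$ is hit, both sides of the part of $\gamma$ below height $1/2$ are visible from infinity. So during this period $a,b\in[c_0,1/c_0]$ for a fixed $c_0>0$, and the capacity time is at most $1$. We may thus compute for $\SLE_\kappa$ after $t_0$, until $a$ or $b$ leaves $[c_0/2,2/c_0]$ or the time reaches $2$.

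Fix $\delta,K>0$. Let $T_1$ be the first time after $t_0$ at which $\Upsilon\le\eps^{1-\delta}$ and $\sin\vartheta\ge\delta_1$. By \eqref{eq:angle}, the probability that $\sin\vartheta$ stays in $(0,\delta_1)$ for one unit of $u$ tends to $0$ with $\delta_1$, uniformly in the starting point. For small $\delta_1$, the time $T_1$ therefore precedes the hitting time of $B_\eps(i)$ on $\mathcal T_\eps$, outside an event of probability $O(\eps^K)$.

Let $T_2$ be the first time after $T_1$ at which $|Z|\ge\eps^\delta$, or $T_1+\eps^\delta$ if that is earlier. In the second case $Y_{T_2}\le\exp(-2\eps^{-\delta})$, because $d\log Y=-2\,dt/|Z|^2$. The probability that $a$ or $b$ moves from $[c_0,1/c_0]$ to the outside of $[c_0/2,2/c_0]$ during $[T_1,T_2]$ is $O(\eps^K)$.

By monotonicity of the Green's function in the domain,
\[
e^{-\ell(i,100i)}\lesssim G_\cL(i,100i)\le G_\H\big(g_{T_2}(i),g_{T_2}(100i)\big)\lesssim Y_{T_2}.
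\]
If $|Z_{T_2}|\ge\eps^\delta$, then $Y_{T_2}^\lambda\le\eps^{-\delta\sigma/\kappa}\,\Upsilon_{T_1}^\nu M'_{T_2}$, since $\Upsilon$ decreases. Apply optional stopping first to $M'$ and then to $M$, using
\[
\Upsilon_{T_1}^\nu M'_{T_1}\lesssim Y_{T_1}^{\lambda+\sigma/\kappa}\lesssim\eps^{(1-\delta)\alpha}M_{T_1},\qquad M_{t_0}\lesssim1 .
\]
The expectation in (i) is thus $O(\eps^{(1-\delta)\alpha-\delta\sigma/\kappa}+\eps^K)$, as required.

\emph{Proof of (ii).} Fix a small $s>0$. By \cite[Lemma 2.3]{MW}, with positive probability $\gamma$ reaches a stopping time $t_0$ at which
\[
X=0,\qquad Y\le s,\qquad a,b\in[c_0,1/c_0],
\]
with $c_0$ independent of $s$, and at which $Y$ and $\Upsilon$ are bounded below. Let $T_1$ be the time at which $\Upsilon=\eps/2$. Let $T_2$ be the first later time at which $|Z|=\delta_0$, where $\delta_0\ll c_0$ is a constant.

Weight by $M$ on $[t_0,T_1]$. By \eqref{eq:angle}, the angle becomes positive recurrent. So $\vartheta_{T_1}\in[\pi/6,\pi/3]$ with probability bounded below, uniformly in $s$ and in small $\eps$. The weighted curve is a radial $\SLE_\kappa(\sigma+2)$ aimed at $g_{t_0}(i)$. It avoids its boundary force point at $\infty$ and is continuous up to its endpoint \cite{IG4}. By scaling, its diameter is much smaller than $c_0$ with probability as close to $1$ as we wish, if $s$ is small.

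Weight by $M'$ on $[T_1,T_2]$. With probability bounded below, $\vartheta$ tends to $0$ within one unit of $u$ without reaching $\pi/2$. On this event $X>0$ throughout and $\Upsilon_{T_2}\ge\eps/(2e)$. Under this weighting,
\[
dX=\frac{(2+\sigma)X}{|Z|^2}\,dt-\sqrt\kappa\,dB,\qquad dW=\frac{2X}{|Z|^2}\,dt-dX .
\]
The first equation gives $\E[T_2-T_1]\le\delta_0^2/\kappa$. The two together bound the displacement of $W$ by a multiple of $\delta_0$ plus the displacement of $B$. For small $\delta_0$, the new hull is therefore much smaller than $c_0$ with high probability.

Let $E$ be the event that all of the above happens. On $E$, the force points stay at distance of order $1$ from $W$. Undoing the two weightings gives $\E[Y_{T_2}^\lambda;E]\gtrsim\eps^\alpha$.

On $E$, the real point $x=W_{T_2}+X_{T_2}$ lies between $W_{T_2}$ and $O^+_{T_2}$, at a distance from both that is bounded below. The corresponding side of $\gamma$ is part of a simple $S$-loop $\cL$. By the conformal Markov property, the conditional law of $g_{T_2}(\cL)$ is a M\"obius image of a fixed law. So there is $\delta_2>0$ such that $g_{T_2}(\cL)\supset B_{\delta_2}(x)\cap\H$ with conditional probability at least $1/2$.

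Let $\mathcal U_\eps$ be the intersection of this event with $E$, and put $z_1=g_{T_2}^{-1}(x+i\delta_2/2)$. By \eqref{eq:angle}, $Y_{T_2}\lesssim\eps^{1/2}$. So $i\in\cL$ and $e^{-\ell(i,z_1)}\gtrsim Y_{T_2}$. By Koebe distortion, $z_1$ is at distance of order $1$ from $\gamma[0,T_2]$, and hence from $i$.
\end{proof}

\section{Combining the discrete with the continuum results}\label{sec:combine}

\subsection{The halfplane}

\begin{proof}[Proof of Theorem \ref{thm:half}]
We verify \eqref{eq:UL} with $a=\alpha^+_\tau$. By Proposition \ref{prop:conv}(a), the strands in $F_\tau(L)$ give strong lattice arms across a half-annulus of ratio $\asymp e^L$. Proposition \ref{prop:rainbow} and mixing then give the lower bound.

For the upper bound, take the pattern in which each arm is continued, at both ends, to its own interval of $\R_+$. By Proposition \ref{prop:conv}(b), the limit superior of its probability is at most $\P(F_\tau(L))$, with $e^L\asymp R$. Propositions \ref{prop:rainbow} and \ref{prop:pattern}(i) give the upper bound. Proposition \ref{prop:glue} concludes.
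\end{proof}

\subsection{Arms inside a loop}

Let $\tau$ be a word for the plane. Put $S=A_1^c$ and $\tau'=(A_2,\dots,A_k)$, and define $V_1,\bar V_1,w'$ as in the proof of Proposition \ref{prop:rainbow}. Both $A_2$ and $A_k$ are contained in $S$. We have $w_\tau\ge2$, with equality only if $\tau'=(S)$ up to a null set.

Let $p(L)$ be the probability, under $\nu_S$ in $\H$, that strands with the colors of $\tau'$ cross $\{1<|z|<e^L\}$ in order. The next statement applies equally to the reversed word, so the orientation will not matter.

\begin{prop}\label{prop:loop}
If $w_\tau>2$, then $p$ has exponent $h(2w_\tau-2)$.
\end{prop}

We use the Ahlfors distortion theorem \cite[Chapter 4]{Ahl} in the following form. Let $f$ map a Jordan subdomain of $\H$ onto $\H$, with $f(u)=0$ and $f(v)=\infty$. Let $c$ and $c'$ be continua, each joining the two boundary arcs between $u$ and $v$, with $c$ on the side of $u$. If $c\subset\{|z|\le s\}$ and $c'\subset\{|z|\ge Ks\}$ with $K$ large, then
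\begin{equation}\label{eq:ahlfors}
\min_{c'}|f|\ge\frac K{C}\,\max_c|f|
\end{equation}
for a universal constant $C$. Indeed, the extremal distance between $c$ and $c'$ is at least $\pi^{-1}\log K$.

\begin{proof}[Proof of Proposition \ref{prop:loop}]
Put $R=e^L$. Let $\Omega,u,v,\phi,X_L$ be as in Lemma \ref{lem:kernel}, for the interface with $S$ on its right. Let $\cL\subset\Omega$ be the $S$-loop that contains the excursion bounding $\Omega$. Let $\psi\colon\cL\to\H$ send $u$ to $0$ and $v$ to $\infty$. The points $x=\phi^{-1}(-\phi(1))$ and $y=\phi^{-1}(-\phi(R))$ lie on the excursion.

Let $\mathcal E_L$ be the event that $\Omega$ exists and that strands in $\cL$ with the colors of $\tau'$ cross, in order, from $\{|\psi|=|\psi(x)|\}$ to $\{|\psi|=|\psi(y)|\}$. By Theorem \ref{thm:msw}(ii) and (iii),
\begin{equation}\label{eq:twostep}
\P(\mathcal E_L)=\E[\tilde g(X_L)],\qquad \tilde g(L)=\E[p(X_L')].
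\end{equation}
Here $X_L$ is taken for the weights $(V_1,\bar V_1)$ and, after a reflection, $X'_L$ is taken for the weights $(V_1,2)$. Both $p$ and $\tilde g$ are non-increasing. We claim that $\P(\mathcal E_L)$ has exponent $\alpha^+_{\tau'}$.

For the upper bound, apply \eqref{eq:ahlfors} first to $\psi\circ\phi^{-1}$, with circular arcs starting on $\R_-$, and then to $\phi$, with circular arcs starting on $[1,R]$. It shows that the strands in $\mathcal E_L$ cross $\{C<|z|<R/C\}$ for a constant $C$. Proposition \ref{prop:conv}(a) and the halfplane bound \eqref{eq:UL} for $\tau'$ give the upper bound.

For the lower bound, consider the following pattern for $\tau'$. The arms end on two half-circles of color $S$, of radii $1/C$ and $CR$, each joining $\R_-$ to $\R_+$. By Proposition \ref{prop:pattern}(ii) and \eqref{eq:UL}, it has probability at least $R^{-\alpha^+_{\tau'}+o(1)}$.

Pass to the limit with Proposition \ref{prop:conv}(b). The two half-circles and the first and last arms form a connected set of color $S$. This set lies in the closure of one $S$-loop, which touches $\R_-$, $(0,1)$ and $(R,\infty)$. So $\Omega$ exists and this loop is $\cL$. The other arms are enclosed by this set, so they are in $\cL$ as well. The limits of the half-circles join the two boundary arcs between $u$ and $v$, both in $\Omega$ and in $\cL$. For large $C$, two applications of \eqref{eq:ahlfors} show that $|\psi|<|\psi(x)|$ on the first of them and $|\psi|>|\psi(y)|$ on the second. Thus $\mathcal E_L$ occurs, and the claim follows.

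We now undo the two averages in \eqref{eq:twostep} with Lemmas \ref{lem:tauber} and \ref{lem:kernel}. As in the backward step of Proposition \ref{prop:rainbow}, $\tilde g$ has the exponent $\mu$ of \eqref{eq:mu}. Put $V'=2w_\tau-2>2$. Then $V_1+V'=\bar V_1+2w'$ and $h(V_1+2)=h(\bar V_1)$, so
\[
\mu=h(V_1+V')-h(V_1+2).
\]
Hence $p$ has exponent $h(V')-h(2)=h(V')$.
\end{proof}

\subsection{The plane}

\begin{proof}[Proof of Theorem \ref{thm:bulk}]
Take $\sigma=2w_\tau-4$ in \eqref{eq:sigma}. Then $\alpha=\alpha_\tau$, and if $\sigma>0$ then $\lambda$ is the exponent of $p$. We verify \eqref{eq:UL} with $a=\alpha_\tau$.

\emph{Upper bound.} Consider arms in an annulus around $i$, with inner radius $10\eps$ and outer radius $1/100$. Continue them by the following pattern.
\begin{itemize}
\item Outside, the arm $A_1$ runs down the interior of $Q$ to $\R_-$. A branch of color $S$ leaves the arm $A_2$ and runs down on the right of $A_1$, also in $Q$, to $\R_+$. A horizontal rung of color $S$ at height $3/5$ joins this branch to the arm $A_1$.
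\item The arms $A_2,\dots,A_k$ run upwards and end in $B_{1/100}(100i)$. An arc of color $S$ from $A_2$ to $A_k$ passes around the far side of $B_1(100i)$.
\item Inside, the arm $A_1$ stops at distance $5\eps$ from $i$. The arms $A_2,\dots,A_k$ end in $B_{\eps/100}(i)$. An arc of color $S$ from $A_2$ to $A_k$ passes between $B_\eps(i)$ and the end of $A_1$.
\end{itemize}
We draw these so that the arms $A_2$, $A_k$ and the two arcs joining them enclose the balls $B_\eps(i)$ and $B_1(100i)$, as well as the other arms of $\tau'$. If $k=2$, the two arcs are loops attached to the single arm $A_2$.

Suppose that the pattern occurs along a subsequence, and apply Proposition \ref{prop:conv}(b). The limit of the arm $A_1$ lies weakly to the left of $\gamma$. The limit of the arm $A_2$, with its branch and rung, lies weakly to the right. These two sets share the end of the rung. So $\gamma$ passes through that point, and it does so only once since it is simple. Before that, $\gamma$ is enclosed by the parts below the rung. Afterwards, it is enclosed by the parts above the rung until it reaches $B_{10\eps}(i)$.

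The enclosing arcs of color $S$ are attached to $\R_+$, so they lie in the closure of one $S$-loop $\cL$. This loop contains both balls. In particular $\mathcal T_{10\eps}$ occurs.

Let $\psi\colon\cL\to\H$ send $i$ and $100i$ to $i$ and $ie^\ell$. The strands with the colors of $\tau'$ start and end within bounded hyperbolic distance of these two points. So their images cross $\{C<|z|<e^\ell/C\}$ in order. Given the BCLE, this has probability at most $p(\ell-2\log C)$.

If $\sigma>0$, this is $O(e^{-\lambda'\ell})$ for every $\lambda'<\lambda$, by Proposition \ref{prop:loop}. If $\sigma=0$, we bound it by $1$. Since $\alpha$ is a continuous function of $\lambda$, Proposition \ref{prop:interior}(i) bounds the limiting probability of the pattern by $\eps^{\alpha_\tau+o(1)}$. Proposition \ref{prop:pattern}(i) gives the upper bound in \eqref{eq:UL}.

\emph{Lower bound.} By shrinking $A_2$ slightly and using the continuity of $w$, we may assume that $\sigma>0$. Take $\mathcal U_\eps$, $\cL$ and $z_1$ from Proposition \ref{prop:interior}(ii), applied with a parameter $\lambda'>\lambda$. Let $\psi$ send $i$ and $z_1$ to $i$ and $ie^\ell$. Given the BCLE, strands in $\cL$ with the colors of $\tau'$ cross from $\{|\psi|=1\}$ to $\{|\psi|=e^\ell\}$, in the desired order, with probability $p(\ell)\gtrsim e^{-\lambda'\ell}$. Letting $\lambda'\downarrow\lambda$, we see that this happens with total probability at least $\eps^{\alpha_\tau+o(1)}$.

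Let $c$ and $c'$ be arcs in $\cL$ of the circles $|z-i|=C\eps$ and $|z-i|=1/C$, each separating $i$ from $z_1$. Choose $c$ nearest to $i$ and $c'$ nearest to $z_1$. For large $C$, the Beurling estimate shows that $c$ has small harmonic measure from $i$ and that $c'$ has small harmonic measure from $z_1$. Hence the part of $\cL$ beyond $c$ lies in $\{|\psi|>1\}$, and the part before $c'$ lies in $\{|\psi|<e^\ell\}$.

The strands therefore cross both arcs. So they contain ordered crossings of the annulus $\{C\eps<|z-i|<1/C\}$, all in one component of its intersection with $\cL$. This component has an arc of $\partial\cL$ crossing the annulus on its boundary. By Theorem \ref{thm:msw}(iv), a strand of color $S^c=A_1$ runs along the outside of that arc. We thus have all $k$ arms of $\tau$, in cyclic order, across a slightly smaller annulus. Proposition \ref{prop:conv}(a) and mixing give the lower bound in \eqref{eq:UL}. Proposition \ref{prop:glue} concludes.
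\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:potts}]
By the Edwards--Sokal coupling, the spins are three disjoint colors of measure $1/3$ for $q=3$, where $\kappa=10/3$. Two consecutive crossings with the same spin lie in distinct spin clusters of the annulus exactly when weak crossings of the complementary color separate them. So the event in the theorem is $\cA_\tau(m,n)$ for the word with one strong arm for each cluster and one weak arm of the complementary color for each thick wall. By \eqref{eq:values},
\[
w_\tau=(\ell_1+\ell_2)(\kappa-2)+\ell_2(4-\kappa)=\ell_1(\kappa-2)+2\ell_2 .
\]
Thus $\ell_1-\ell_2-2\ell_1\kappa/4=-w_\tau/2$, and so $\alpha_\tau=2h_{\ell_1-\ell_2,2\ell_1}$. For $\kappa=10/3$ this equals $((4\ell_1+6\ell_2)^2-1)/60$. Theorem \ref{thm:bulk} now gives the result.
\end{proof}

\end{document}
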